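\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\med}{med}

\begin{document}
\title{Persistence of KPZ interfaces: weak disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

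\begin{abstract}
Consider the lattice KPZ interface with Gaussian noise on $\Z^d$, $d\ge3$, at
any coupling up to and including the roughening transition, and let $p^*$ be
the critical moment of the associated directed polymer. We prove that the
height at a site stays above a fixed level until time $T$ with probability
$T^{-dp^*/2+o(1)}$. At the transition this gives the exact persistence exponent
$1+d/2$. We also find the exponents for the stationary interface, in time and in
space. Staying below a level is governed by a stretched exponent, which we
compute, together with the exact logarithmic corrections at all but at most
three values of the coupling. At weak coupling the cost is of order
$\sqrt T(\log T)^{7/2}$ for $d=3$ and $T(\log\log T)^2/\log T$ for $d=4$. Thus
the rates found by Dembo and Mukherjee for the linear interface do not survive
an arbitrarily weak KPZ nonlinearity.
\end{abstract}
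\maketitle

\section{Introduction}

The persistence problem for a fluctuating interface asks how unlikely it is for
the height at one site to remain on one side of a given level during a long
time $T$ (see \cite{Krug} and the survey \cite{BMS}). For the Edwards--Wilkinson
(EW) interface, that is, the Langevin dynamics of the Gaussian
$\nabla\phi$-model on $\Z^d$, this height is a Gaussian process, whose
correlations are non-summable when $d\le4$. Sharpening the bounds of Newell and
Rosenblatt \cite{NR} and of Sakagawa \cite{Sak}, Dembo and Mukherjee \cite{DM}
proved that from a flat start, and on either side of zero,
\begin{equation}\label{eq:EW}
-\log P_{\rm EW}(T)=
\begin{cases}
\Theta(\sqrt T\log T),& d=3,\\
\Theta(T\log\log T/\log T),& d=4,\\
\Theta(T),& d\ge5.
\end{cases}
\end{equation}
Here $f=\Theta(g)$ means that $f/g$ is bounded away from $0$ and $\infty$ for
large $T$. For stationary Gaussian fields with a spectral singularity, Feldheim,
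Feldheim and Muirhead \cite{FFM} have since identified even the leading
constant.

A growing interface is generically described by the nonlinear
Kardar--Parisi--Zhang (KPZ) equation \cite{KPZ}, to which this Gaussian theory
does not apply. The study of its persistence goes back to Kallabis and Krug
\cite{KK}, whose simulations in $d=1$ show different exponents on the two sides
of the mean. For $d\ge3$ and weak coupling, the large scale fluctuations of KPZ
are those of EW \cite{DGRZ,LZ,CNN}, so one may expect \eqref{eq:EW} to remain
valid. We show that it does not, and determine the persistence exponents on both
sides throughout the weak disorder phase, including its endpoint. We are not
aware of an earlier determination of these rates in any dimension $d\ge3$.

Fix $d\ge3$ and $\beta>0$. Let $\{\omega_{t,x}\}_{t\in\Z,x\in\Z^d}$ be i.i.d.\
standard normal, let $\zeta_{t,x}:=e^{\beta\omega_{t,x}-\beta^2/2}$, and let $D$
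be the transition operator of the simple random walk. The lattice KPZ interface
is defined through the Hopf--Cole transform,
\begin{equation}\label{eq:she}
h_t(x):=\log Z_t(x),\qquad Z_t(x)=\zeta_{t,x}\,(DZ_{t-1})(x),\qquad Z_0\equiv1.
\end{equation}
To first order in $\beta$ this is the EW recursion $h_t=Dh_{t-1}+\beta\omega_t$.
Call a site $(t,x)$ \emph{even} if $t+x_1+\dots+x_d$ is even. The even and odd
sites carry independent copies of the model, so we observe only the even ones.

A nearest neighbor path $\gamma=(\gamma_s,\dots,\gamma_t)$ has \emph{weight}
$w(\gamma):=\prod_{i=s+1}^t\zeta_{i,\gamma_i}$ and \emph{mass}
$(2d)^{s-t}w(\gamma)$. Let $W(s,y;t,x)$ be the total mass of the paths from
$(s,y)$ to $(t,x)$, so that $Z_t(x)=\sum_yW(0,y;t,x)$. Put $W_n(x):=W(0,0;n,x)$.
The partition function $W_n:=\sum_xW_n(x)$ of the directed polymer is a positive
martingale, with limit $W_\infty$.

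\begin{defn}
\emph{Weak disorder} holds if $W_\infty>0$ a.s. The \emph{critical moment} is
\[
p^*=p^*(\beta):=\sup\{p\ge1:\ \sup_n\E[W_n^p]<\infty\}.
\]
\end{defn}

We recall from \cite{CY,JL1,JL2,JL3} that there are $0<\beta_2<\beta_c<\infty$
such that $W_n$ is bounded in $L^2$ iff $\beta<\beta_2$, and weak disorder holds
iff $\beta\le\beta_c$. The point $\beta_c$ is the roughening transition. On
$(0,\beta_c]$ the function $p^*$ is finite and left-continuous, with
\begin{equation}\label{eq:pstar}
p^*(\beta_2)=2,\qquad p^*(\beta_c)=1+2/d .
\end{equation}
The Ornstein--Uhlenbeck semigroup acts on $W_n$ by lowering $\beta$, so by
hypercontractivity $\beta^2(p^*(\beta)-1)$ is non-increasing. Hence $p^*$ is
strictly decreasing on $(0,\beta_c]$ and diverges as $\beta\downarrow0$.

By time reversal,
\begin{equation}\label{eq:rev}
\{(DZ_n)(y)\}_{y\in\Z^d}\ \stackrel{d}{=}\ \Big\{\sum_xW(0,y;n,x)\Big\}_{y\in\Z^d}.
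\end{equation}
In weak disorder $h_t(0)$ therefore converges in law, and the martingale limit
\[
\ol Z_t(x):=\lim_{s\to-\infty}\sum_yW(s,y;t,x)
\]
defines a stationary interface $\ol h:=\log\ol Z$. For a level $z\in\R$ set
\[
P_+(T):=\P\big(h_t(0)>z\ \ \forall\text{ even }t\in[1,T]\big),\qquad
P_-(T):=\P\big(h_t(0)<z\ \ \forall\text{ even }t\in[1,T]\big).
\]
Throughout, $|x|$ is the supremum norm. Our first result gives the exact
exponents for persistence above a level.

\begin{thm}\label{thm:above}
Let $d\ge3$, $\beta\in(0,\beta_c]$ and $z\in\R$.
\begin{enumerate}[(a)]
\item For the flat start,
\[
P_+(T)=T^{-dp^*/2+o(1)} .
\]
\item For the stationary start, with $\theta:=dp^*/2-1-d/2$,
\[
\P\big(\ol h_t(0)>z\ \ \forall\text{ even }t\in[1,T]\big)=T^{-\theta+o(1)} .
\]
\item The stationary interface lies above a hard wall of size $L$ with
probability
\[
\P\big(\ol h_0(x)>z\ \ \forall\text{ even }(0,x)\text{ with }|x|\le L\big)
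=L^{-2\theta+o(1)} .
\]
\end{enumerate}
\end{thm}

The lower bounds come from a single burst of noise, of duration $O(\log T)$,
which multiplies $Z$ at one site by about $T^{d/2}$. As this mass diffuses, it
lifts the interface for a time $T$. For the upper bound in (a) we show that
persistence forces a large excess of mass at most dyadic scales. We trace each
excess back to the annulus in which its paths started, and obtain a chain of
independent events whose costs add up to that of one burst.

\begin{remark}
For the lattice free field, which is the stationary law of EW, the hard wall
probability is $\exp(-\Theta(L^{d-2}\log L))$, see \cite{BDZ}. All three
exponents in Theorem \ref{thm:above} diverge as $\beta\downarrow0$, in agreement
with the superpolynomial decay in the linear model.
\end{remark}

Bursts of noise cannot lower the interface in the same way, and $P_-$ behaves
quite differently. Let
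\begin{equation}\label{eq:rate}
a_m(T):=
\begin{cases}
T^{1+d/2-m}(\log T)^{m+d/2},& d<2m,\\
T(\log\log T)^2/\log T,& d=2m=4,\\
T,& d>2m,
\end{cases}
\end{equation}
and let $m^*\in[2,1+d/2]$ be the conjugate exponent of $p^*\wedge2$, that is,
$1/m^*+1/(p^*\wedge2)=1$.

\begin{thm}\label{thm:below}
Let $d\ge3$, $\beta\in(0,\beta_c]$ and $z\in\R$.
\begin{enumerate}[(a)]
\item Suppose that $\beta\notin\{\beta_2,\beta_c\}$ and, in case $d\ge5$, that
$p^*\ne d/(d-2)$. Then
\[
-\log P_-(T)=\Theta(a_{m^*}(T)).
\]
\item Without any restriction, $-\log P_-(T)=T^{\kappa+o(1)}$ for
$\kappa:=\min\{1,\,1+d/2-m^*\}$.
\end{enumerate}
\end{thm}

The harder half is the upper bound on $P_-$. Entropic repulsion pushes the
interface far below $z$ at most times, and the cost of this must be bounded from
below, even when $Z$ has unbounded variance. We prove a Janson-type inequality
for the median height of a space-time cell. We then propagate it from time zero
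to the axis $\{x=0\}$ along random chains of cells, whose sizes shrink near the
axis.

Inserting \eqref{eq:pstar}, and using the left-continuity of $p^*$ for part (c),
we get the following.

\begin{cor}\label{cor}
Let $d\ge3$ and $z\in\R$.
\begin{enumerate}[(a)]
\item $P_+(T)=T^{-1-d/2+o(1)}$ at $\beta=\beta_c$, and $P_+(T)=T^{-d+o(1)}$ at
$\beta=\beta_2$.
\item For every $\beta\in(0,\beta_2)$,
\[
-\log P_-(T)=
\begin{cases}
\Theta(\sqrt T(\log T)^{7/2}),& d=3,\\
\Theta(T(\log\log T)^2/\log T),& d=4,\\
\Theta(T),& d\ge5.
\end{cases}
\]
\item For $d\ge5$, the decay of $P_-$ is exponential when $p^*>d/(d-2)$ and
sub-exponential when $p^*<d/(d-2)$. The latter holds for all $\beta\le\beta_c$
close to $\beta_c$.
\end{enumerate}
\end{cor}

\begin{remark}
We have $1+d/2-m^*=m^*\xi$, where $\xi=\frac d2-\frac{d+2}{2(p^*\wedge2)}$ is the
fluctuation exponent of spatial averages found in \cite{J1,JL2}. For $m^*=2$,
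the power $2+d/2$ of the logarithm in \eqref{eq:rate} agrees with the lower tail
predicted by the optimal fluctuation method \cite{KoKo}, evaluated at a depth of
order $\log T$.
\end{remark}

\begin{remark}
We do not identify the constant in Theorem \ref{thm:below}(a), nor the
logarithmic corrections at the excluded values of $\beta$, of which there are at
most three. The proofs use that the noise is Gaussian. For $\beta>\beta_c$ the
interface \eqref{eq:she} moves down at a linear speed \cite{JL3}, so persistence
requires another centering, and we do not address it.
\end{remark}

Theorem \ref{thm:above} is proved in Section \ref{sec:above}, which also
contains the polymer estimates used in both proofs. Section \ref{sec:below}
deals with Theorem \ref{thm:below}.

\section{Proof of Theorem \ref{thm:above}}\label{sec:above}

From now on $\beta\in(0,\beta_c]$. Constants $c,C\in(0,\infty)$ may depend on
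$d,\beta,z$ and on the exponents that have been fixed, but not on $T$. An event
is \emph{negligible} if its probability is $O(T^{-A})$ for every $A$. We write
$\cF_t:=\sigma(\omega_{s,x}:s\le t)$, and $D_n(x)$ for the $n$-step transition
probability of the walk. Recall that $D_n(x)\le Cn^{-d/2}e^{-c|x|^2/n}$, and
that $D_n(x)\ge cn^{-d/2}$ for even $(n,x)$ with $n$ large and
$|x|=O(\sqrt n)$. By \eqref{eq:rev}, $Z_t(x)$ has the law of $W_{t-1}$ times an
independent copy of $\zeta$, so it is bounded in $L^p$ for all $p<p^*$.

\subsection{Preliminaries on directed polymers and Gaussian measures}

Besides the facts recalled in the introduction, we use two results on polymers.

\begin{thm}[Junk--Lacoin \cite{JL2}]\label{thm:JL}
As $u\to\infty$, each of $\P(W_\infty>u)$, $\P(\sup_nW_n>u)$ and
$\P(\sup_{n,x}W_n(x)>u)$ is $\Theta(u^{-p^*})$.
\end{thm}

\begin{thm}[Comets--Yoshida \cite{CY}]\label{thm:CY}
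The measures $W_n^{-1}\sum_xW_n(x)\delta_{x/\sqrt n}$ converge weakly, in
probability, to the centered normal law $\mu$ of covariance $I/d$.
\end{thm}

We often apply Harris' inequality: under a product measure, two increasing (or
two decreasing) functions are non-negatively correlated. With $\Phi$ denoting
the standard normal distribution function, we also need the following.

\begin{thm}[Ehrhard--Borell \cite{Bor}]\label{thm:EB}
Let $\P$ be the standard Gaussian measure on $\R^n$ and $\lambda\in(0,1)$. If
Borel sets $\cA,\cB,\mathcal C$ of positive measure satisfy
$\lambda\cA+(1-\lambda)\cB\subset\mathcal C$, then
\[
\Phi^{-1}(\P(\mathcal C))\ge\lambda\Phi^{-1}(\P(\cA))+(1-\lambda)\Phi^{-1}(\P(\cB)).
\]
\end{thm}

Let $U$ be the total mass of a finite, non-empty family of paths. Then $\log U$
is a convex function of $\omega$, so $G(u):=\Phi^{-1}(\P(\log U\le u))$ is
concave:
\begin{equation}\label{eq:conc}
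G(u)\le G(u_1)-(u_1-u)\frac{G(u_2)-G(u_1)}{u_2-u_1},\qquad u<u_1<u_2 .
\end{equation}
This way of bounding lower tails is that of \cite{PV}, and is applied to
polymers in \cite{LX}. By H\"older's inequality, for $p>1$,
\begin{equation}\label{eq:PZ}
\P(U>\E U/2)\ge\big(\E U/(2\|U\|_p)\big)^{p/(p-1)} .
\end{equation}
Bounding $G(u_1)$ from above by \eqref{eq:PZ}, and $G(u_2)$ from below by
Markov's inequality, we obtain:

\begin{cor}\label{cor:low}
If $U\le Z_t(x)$ for some $(t,x)$ and $\E U\ge c_0>0$, then
$\P(U\le e^{-u})\le Ce^{-cu^2}$ for all $u\ge0$, where $c,C$ depend only on
$d,\beta,c_0$.
\end{cor}

Passing to the limit, the same bound holds for $\ol Z_t(x)$.

\subsection{Proof of Theorem \ref{thm:above}}

The proof rests on three lemmas, which are proved at the end of this section.
The first, whose argument is taken from \cite{JL1,JL3}, produces a burst.

\begin{lem}\label{lem:burst}
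For each $\eps>0$ there is $C$ such that for all large $M$,
\[
\P\big(W_n(x)\ge M\text{ for some }n\le C\log M,\ x\in\Z^d\big)\ge M^{-p^*-\eps}.
\]
\end{lem}

The second shows that mass spreads like the heat kernel, up to a factor
$n^{o(1)}$. Sharp local limit theorems are proved in \cite{J2,JL4}, the latter
also by a recursive argument. We include a short proof of the rough version
that we need, for all $p<p^*$.

\begin{lem}\label{lem:p2p}
Let $\eps>0$.
\begin{enumerate}[(a)]
\item For $p\in(1,p^*)$ and $n\ge1$ we have
$\sum_x\E[W_n(x)^p]\le Cn^{-d(p-1)/2+\eps}$.
\item For every $A$ we have $\P(W_n(x)<n^{-d/2-\eps})=O(n^{-A})$, uniformly over
even $(n,x)$ with $|x|\le\sqrt n$.
\end{enumerate}
\end{lem}

For finitely supported $f\ge0$, let $U^f_n(x):=\sum_yf(y)W(0,y;n,x)$ be the
solution of \eqref{eq:she} started from $f$. Its total mass
$S^f_n:=\sum_xU^f_n(x)$ is a martingale.

\begin{lem}\label{lem:spread}
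For each $\eps>0$ and all small $\delta>0$, if $\|f\|_1\le1$ and
$\|f\|_\infty\le\delta$ then
\[
\P(\sup_nS_n^f>2)\le\delta^{\,p^*-1-2/d-\eps}.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:above}]
Fix a small $\eps>0$.

\smallskip\noindent{\bf Step I: lower bounds.}
Apply Lemma \ref{lem:burst} with $M=T^{d/2+2\eps}$. With probability at least
$M^{-p^*-\eps}$ there is an even site $(s,y)$ with $|y|\le s\le C\log T$ and
$Z_s(y)\ge M$. By Lemma \ref{lem:p2p}(b), outside a negligible event,
$W(s,y;t,0)\ge T^{-d/2-\eps}$ for all even sites $(s,y)$ in this range and all
even $t\in[T^\eps,T]$. When both events occur, $Z_t(0)\ge T^\eps$ at all these
times. Harris' inequality thus gives
\[
P_+(T)\ge P_+(T^\eps)\,T^{-dp^*/2-C'\eps},\qquad T\ge T_0(\eps),
\]
with $C'$ independent of $\eps$. Iterating,
$P_+(T)\ge P_+(T_0)\,T^{-(dp^*/2+C'\eps)/(1-\eps)}$. As $P_+(T_0)>0$, this is
the lower bound in (a).

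For (b) and (c) take $M=T^{d/2+3\eps}$. The region
$[-6T,-5T]\times[-\sqrt T,\sqrt T]^d$ contains $T^{1+d/2-\eps}$ even sites whose
forward cones of duration $C\log M$ are disjoint and lie in the region. By
independence, with probability at least $T^{-\theta-C'\eps}$ one of these sites
starts a burst as in Lemma \ref{lem:burst}. Outside a negligible event,
$\ol Z\ge T^{-\eps}$ throughout the region (Corollary \ref{cor:low}), and the
mass from each of its even sites to each even site of
$[0,T]\times[-\sqrt T,\sqrt T]^d$ is at least $T^{-d/2-\eps}$
(Lemma \ref{lem:p2p}(b)). Then $\ol Z\ge T^\eps$ at all of the latter sites.
This proves the lower bound in (b), and also that in (c) upon taking $T=L^2$.

\smallskip\noindent{\bf Step II: repulsion.}
Set $K:=\exp((\log T)^{1/3})$. For even $s,\tau$, let $\sigma(s,\tau)$ be the
\emph{last} even $t\in(s+\tau,s+3\tau]$ with $\zeta_{t,0}\le K^{-2}$. Since
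$\P(\zeta\le K^{-2})=T^{-o(1)}$, its non-existence is negligible when
$\tau\ge T^{\eps/2}$. The event $\{\sigma(s,\tau)=t\}$ is independent of
$\cF_{t-1}$.

Let $\Lambda:=\log T$, and call a path started at time $0$ \emph{tame} if
$|\gamma_s-\gamma_0|\le\Lambda\sqrt s$ for all $s$. Let $\wt Z_t$ be the
contribution of the tame paths to $Z_t(0)$. By Hoeffding's inequality,
$\E[Z_t(0)-\wt Z_t]\le2dTe^{-\Lambda^2/2}$ for $t\le T$. Outside a negligible
event, persistence thus implies that $\wt Z_t>e^z/2$ for all even $t\in[1,T]$.

Let $n$ be the largest integer with $4^{n+1}\le T$. For $1\le k\le n$, let
$V_k(y)$ be the total mass of the tame paths of length $4^k$ from $(0,y)$, and
put
\[
r_k:=2^{k+1}\Lambda,\qquad X_k:=2^{-dk}\sum_{|y|\le r_k}V_k(y),\qquad
\sigma_k:=\sigma(4^k,4^k).
\]
A tame path to $(t,0)$ with $t\le4^{k+1}$ starts within distance $r_k$ of the
origin. Consequently,
\[
\E[\wt Z_t\,|\,\cF_{4^k},\sigma_k=t]\le K^{-2}\,2^{dk}X_k\max_xD_{t-4^k}(x)
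\le CK^{-2}X_k .
\]
So the event that $\sigma_k$ exists, $\wt Z_{\sigma_k}>e^z/2$ and $X_k\le K$ has
probability at most $C/K$ given $\cF_{4^k}$. It belongs to $\cF_{4^{k+1}}$.
Hence at least $\eps n$ of these events occur with probability at most
$2^n(C/K)^{\eps n}$, which is negligible. Considering $k\in[\eps n,n]$, we
conclude that outside a negligible event persistence implies
\begin{equation}\label{eq:K}
|\cK|\ge(1-3\eps)n,\qquad\text{where }\ \cK:=\{1\le k\le n:X_k>K\}.
\end{equation}

\smallskip\noindent{\bf Step III: the upper bound in (a).}
Let $A_1:=\{|y|\le r_1\}$ and $A_j:=\{r_{j-1}<|y|\le r_j\}$ for $j\ge2$. If
$k\in\cK$, then for some $j\le k$ the event
\[
B_{j,k}:=\Big\{\sum_{y\in A_j}V_k(y)>2^{dk}K/n\Big\}
\]
occurs. Fix $p\in(1,p^*)$. Since $\|V_k(y)\|_p\le C$, Minkowski's and Markov's
inequalities give
\[
\P(B_{j,k})\le\eta\,2^{-dp(k-j)},\qquad \eta:=(Cn\Lambda^d/K)^p .
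\]
The event $B_{j,k}$ depends only on sites $(s,x)$ for which $|x|+\Lambda\sqrt s$
is at most $r_{k+1}$ and, if $j\ge2$, larger than $r_{j-1}$. In particular,
$B_{j,k}$ and $B_{j',k'}$ depend on disjoint sets of sites when $k'\le j-2$.

Suppose that \eqref{eq:K} holds. Take $k_1:=\max\cK$ and $j_1$ for which
$B_{j_1,k_1}$ occurs, then $k_2:=\max(\cK\cap[1,j_1-2])$ and a corresponding
$j_2$, and so on as long as possible. The intervals $[j_i-1,k_i]$ cover $\cK$,
so $\sum_i(k_i-j_i+2)\ge(1-3\eps)n$. For any fixed sequence of this kind, the
events $B_{j_i,k_i}$ are independent. Summing over the at most $n^{2b}$
sequences of each length $b$, we bound the probability of \eqref{eq:K} by
\[
2^{-dp(1-3\eps)n}\sum_{b\ge1}(4^{dp}n^2\eta)^b\le CT^{-(1-3\eps)dp/2},
\]
because $n^2\eta\to0$. Letting $p\uparrow p^*$ and $\eps\downarrow0$ proves (a).

\smallskip\noindent{\bf Step IV: the upper bounds in (b) and (c).}
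Let $N:=\lceil\log T\rceil$, $\tau:=2\lfloor T/(6N)\rfloor$ and
$f(y):=\max_{\tau\le k\le3\tau}D_k(y)$, so that $\|f\|_1\le C$ and
$\|f\|_\infty\le C\tau^{-d/2}$. For $s=3i\tau$, $0\le i<N$, put
$Y_s:=\sum_yf(y)(D\ol Z_s)(y)$. Then
\[
\E[\ol Z_t(0)\,|\,\cF_s,\sigma(s,\tau)=t]\le K^{-2}Y_s .
\]
As in Step II, persistence with $Y_s\le K$ for all $N$ values of $s$ has
probability at most $(C/K)^N$ plus a negligible term. By \eqref{eq:rev}, $Y_s$
has the law of $\lim_nS^f_n$. Lemma \ref{lem:spread}, applied to $f/C$, gives
$\P(Y_s>K)\le T^{-\theta+o(1)}$, and (b) follows.

For (c), let $T=L^2$ and let $Y$ be the average of $D\ol Z_{-1}$ over the even
sites of the wall. In the same way, $\P(Y>2)\le L^{-2\theta+o(1)}$. If $Y\le2$,
then $D\ol Z_{-1}\le4$ at half of these sites. Each of them lies above the wall
only if $\zeta_{0,x}>e^z/4$, and given $\cF_{-1}$ all of this has probability
at most $e^{-cL^d}$.
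\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:burst}]
By Theorem \ref{thm:JL} we can fix $u>1$ and then $n_0$ such that
$\P(\max_{n\le n_0,x}W_n(x)\ge u)\ge u^{-p^*-\eps/2}$. Restart from a site at
which the level $u$ is first reached. After $k$ repetitions, the strong Markov
property gives $\P(\max_{n\le kn_0,x}W_n(x)\ge u^k)\ge u^{-k(p^*+\eps/2)}$. Take
$k=\lceil\log M/\log u\rceil$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:p2p}]
(a) Write $W_n(B):=\sum_{x\in B}W_n(x)$. As $W_n$ is bounded in $L^{p'}$ for
some $p'>p$, interpolation between $L^1$ and $L^{p'}$ shows that
\begin{equation}\label{eq:far}
\|W_n(B)\|_p\le C\exp(-c\operatorname{dist}(0,B)^2/n).
\end{equation}
Since $\mu$ has a density, the convergence in Theorem \ref{thm:CY} is uniform
over cubes. Together with the $L^{p'}$ bound, this gives
\begin{equation}\label{eq:clt}
\lim_{n\to\infty}\ \sup_{B\text{ cube}}\|W_n(B)-W_n\,\mu(B/\sqrt n)\|_p=0 .
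\end{equation}
Let $\phi(n,r)$ be the supremum of $\|W_n(B)\|_p$ over half-open cubes of side
$r$. We claim that there is $C_1$ such that for every integer $R\ge2$, all
$k\ge k_0(R)$ and all $n\ge0$,
\begin{equation}\label{eq:zoom}
\phi(n+k^2,k/R)\le C_1R^{-d}\phi(n,k).
\end{equation}
Indeed, let $B$ have side $k/R$ and corner $x$, and set $B_i:=x+ki+[0,k)^d$ for
$i\in\Z^d$. Decomposing at time $n$, and applying Minkowski's inequality
conditionally on $\cF_n$, we get
\[
\|W_{n+k^2}(B)\|_p\le\phi(n,k)\sum_{i\in\Z^d}\ \sup_{y\in B_i}\|W_{k^2}(B-y)\|_p .
\]
By \eqref{eq:far} the $i$-th term is at most $Ce^{-c|i|^2}$. By \eqref{eq:clt}
it is also at most $CR^{-d}e^{-c|i|^2}+o(1)$ as $k\to\infty$, uniformly in $B$,
with $c,C$ independent of $R$. Dominated convergence yields \eqref{eq:zoom}.

Fix $i_0$ with $R^{i_0}\ge k_0(R)$. For large $n$, let $I$ be maximal such that
$\sum_{i=i_0}^IR^{2i}\le n$, so $I=\frac{\log n}{2\log R}+O(1)$. Applying
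\eqref{eq:zoom} with $k=R^{i_0},\dots,R^I$, and then the bound
$\phi\le\sup_n\|W_n\|_p$, gives $\|W_n(x)\|_p\le C(R)(C_1R^{-d})^I$. Since $R$
is arbitrary,
\begin{equation}\label{eq:sup}
\sup_x\|W_n(x)\|_p\le n^{-d/2+o(1)} .
\end{equation}
Use \eqref{eq:sup} for $|x|\le\sqrt n\log n$, and \eqref{eq:far} for all other
$x$.

(b) Let $l:=\log n$ and $G(u):=\Phi^{-1}(\P(n^{d/2}W_n(x)\le e^u))$, and fix
$\delta\in(0,\eps)$. For large $n$, \eqref{eq:PZ} and \eqref{eq:sup} give
$\P(n^{d/2}W_n(x)>n^{-\delta})\ge n^{-\delta}$, while by Markov's inequality
$\P(n^{d/2}W_n(x)>n^{5\delta})\le Cn^{-5\delta}$. Thus
$G(-\delta l)\le\sqrt{2\delta l}$ and $G(5\delta l)\ge3\sqrt{\delta l}$. By
\eqref{eq:conc},
\[
G(-\eps l)\le\Big(\sqrt{2\delta}-\frac{\eps-\delta}{4\sqrt\delta}\Big)\sqrt l ,
\]
which is below $-\sqrt{2Al}$ if $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:spread}]
There is nothing to prove unless $p^*>1+2/d$. We drop the superscript $f$ and
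let $p\in(1+2/d,p^*)$. By Jensen's inequality,
$U_n(x)^p\le Z_n(x)^{p-1}\sum_yf(y)^pW(0,y;n,x)$. Translation invariance then
gives
\[
\sum_x\E[U_n(x)^p]\le\|f\|_p^p\,\E[Z_n(0)^p]\le C\delta^{p-1}.
\]
By convexity, the left side is also at most $\sum_x\E[W_n(x)^p]$. Using the first
bound for $n\le\delta^{-2/d}$ and Lemma \ref{lem:p2p}(a) for larger $n$, we find
that for any $\eta>0$ and $\delta\le1$,
\begin{equation}\label{eq:total}
\sum_{n\ge0}\sum_x\E[U_n(x)^p]\le C\delta^{\,p-1-2/d-\eta}.
\end{equation}
Hence $\P(\sup_{n,x}U_n(x)>\delta^\eta)\le C\delta^{p-1-2/d-(p+1)\eta}$, which is
small enough for $p$ close to $p^*$ and $\eta$ small.

Let $\tau$ be the first $n$ at which $S_n>2$ or $\|U_n\|_\infty>\delta^\eta$. It
remains to bound $\P(\tau<\infty,S_\tau>2)$. Fix $p_0\in(1+2/d,p^*\wedge2)$, and
note that $U_n^2\le U_n^{p_0}$ for $n<\tau$. On $\{k<\tau\}$ we may apply
\eqref{eq:total}, with exponent $p_0$, to the initial datum $U_k/2$. This gives
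\[
\E\Big[\sum_{k\le n<\tau}\sum_xU_n(x)^2\,\Big|\,\cF_k\Big]\le C\delta^{c\eta}.
\]
Put $V:=\sum_{n<\tau}\sum_xU_n(x)^2$. Expanding $V^j$ and conditioning
successively, we obtain $\E[V^j]\le j!\,(C\delta^{c\eta})^j$. Now
$S_{n+1}-S_n=\sum_x(\zeta_{n+1,x}-1)(DU_n)(x)$, and $D$ contracts $\ell^2$. The
Burkholder--Rosenthal inequality, applied site by site, shows that
\[
\sup_n\E|S_{n\wedge\tau}-S_0|^{2j}\le C_j\E[V^j].
\]
Therefore $\P(\tau<\infty,S_\tau>2)\le C'_j\delta^{cj\eta}$ for every $j$.
\end{proof}

\section{Proof of Theorem \ref{thm:below}}\label{sec:below}

Call $q\in(1+2/d,2]$ \emph{admissible} if $q<p^*$ or $q=p^*<2$. For such $q$,
\begin{equation}\label{eq:adm}
\sup_t\E\big[Z_t(0)\,(1\wedge uZ_t(0))\big]\le Cu^{q-1},\qquad u>0 .
\end{equation}
In the first case this follows from $1\wedge x\le x^{q-1}$. In the second, it
follows by integrating the bound $\P(Z_t(0)>x)\le Cx^{-q}$, which is a
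consequence of Theorem \ref{thm:JL}.

For a function $g$ on a finite set $B$, let $\med_Bg$ be the largest $u$ such
that $g\ge u$ on at least half of $B$. For a finite set $B$ of sites at positive
times, define
\[
\rho_B(s,y):=\frac1{|B|}\sum_{(t,x)\in B,\ t\ge s}D_{t-s}(x-y),\qquad
\cE_q(B):=\sum_{s\ge1}\sum_y\rho_B(s,y)^q .
\]
The next two lemmas yield, respectively, the upper and lower bounds on $P_-$.
They are proved after the theorem.

\begin{lem}\label{lem:med}
Let $q$ be admissible, $m:=q/(q-1)$ and $c_0>0$. There are positive $c,k_0,A_0$
with the following property. For each $b\in B$, let $U(b)$ be the total mass of
some family of paths from time $0$ to $b$, with $\E U(b)\ge c_0$. If
$A:=\cE_q(B)^{1-m}\ge A_0$, then
\[
\P(\med_B\log U<-k)\le e^{-cAk^2},\qquad k>k_0 .
\]
\end{lem}

\begin{lem}\label{lem:block}
Suppose that $p>p^*$, or that $p=p^*\in(1+2/d,2)$. There is $c>0$ such that for
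each large $M$ one can find an even $\ell\in[2,M^{1/(2d)}]$ with
\[
\P\big(\max_{n\le\ell}S^f_n\ge M\big)\ge c\,\ell^{d+1}M^{-p},
\]
where $f$ is the indicator of the even points of $[-2\ell,2\ell]^d$.
\end{lem}

We apply Lemma \ref{lem:med} to two kinds of sets. If $B$ consists of at least
$cr^d$ sites at a single time $t\le3r^2$, then $\rho_B\le Cr^{-d}$ and
$\sum_y\rho_B(s,y)\le1$. As $(q-1)(m-1)=1$, it follows that
\begin{equation}\label{eq:Acell}
\cE_q(B)^{1-m}\ge cr^{d+2-2m}.
\end{equation}
If $B$ consists of at least $cN$ sites of $[1,N]\times\{0\}$, then
$\cE_q(B)\le CN^{1-q}\|\sum_{k\le N}D_k\|_q^q$. Here
$\|D_k\|_q\le C(k+1)^{-d/(2m)}$, while for $d=4$ we have
$\|\sum_{k\le N}D_k\|_2^2=\sum_{k,l\le N}D_{k+l}(0)\le C\log N$. Hence
\begin{equation}\label{eq:Aaxis}
\cE_q(B)^{1-m}\ge c
\begin{cases}
N^{1+d/2-m},& d<2m,\\
N/\log N,& d=2m=4,\\
N,& d>2m.
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:below}]
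In Steps I--III we fix an admissible $q$ whose conjugate exponent $m$ falls in
one of the three cases of \eqref{eq:rate}, and show that
\begin{equation}\label{eq:ub}
-\log P_-(T)\ge c\,a_m(T).
\end{equation}
Note that $2m<d+2$, since $q>1+2/d$.

\smallskip\noindent{\bf Step I: repulsion.}
Let $\cN(H)$ be the number of even $t\in[1,T]$ with $h_t(0)\ge-H$. We will show
that for some $H_0$, all large $T$ and all $H\in[H_0,\log T]$,
\begin{equation}\label{eq:deep}
-\log\P\big(\cN(H)<T/32\big)\ge c
\begin{cases}
T^{1+d/2-m}H^{m+d/2},& d<2m,\\
TH^2/\log T,& d=2m=4,\\
T,& d>2m.
\end{cases}
\end{equation}
Let us first deduce \eqref{eq:ub}. Take an even $\ell\in[H+|z|,H+|z|+2]$. For
even $s$, let $J_s$ be the event that $\zeta\ge2de$ at all $\ell$ sites, after
the first, of the path from $(s,0)$ to $(s+\ell,0)$ which alternates between $0$
and a fixed neighbor. This event lies in $\cF_{s+\ell}$, is independent of
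$\cF_s$, and has probability $e^{-C\ell}$. If $h_s(0)\ge-H$ and $J_s$ occurs,
then $h_{s+\ell}(0)\ge z$.

When $\cN(H)\ge T/32$, some residue class modulo $\ell$ contains $T/(32\ell)$ of
the counted times, and all but one of these are at most $T-\ell$. Examining them
in increasing order, we get
\[
P_-(T)\le\P\big(\cN(H)<T/32\big)+\ell\,(1-e^{-C\ell})^{T/(32\ell)-1}.
\]
In the three cases choose, respectively, $H=\eps\log T$, $H=\eps\log\log T$ and
$H=H_0$. For small fixed $\eps>0$ both terms are at most $e^{-ca_m(T)}$, which
gives \eqref{eq:ub}.

The last two cases of \eqref{eq:deep} follow from Lemma \ref{lem:med} and
\eqref{eq:Aaxis}, with $U=Z$ and $B$ the even sites of $[1,T]\times\{0\}$. In
Steps II and III we therefore assume that $d<2m$.

\smallskip\noindent{\bf Step II: cells.}
Let $r$ be a large power of $2$. An \emph{$r$-cell} is the set $Q$ of even sites
in $\{t\}\times(x+[0,r)^d)$, where $t\in\{0,r^2,2r^2,\dots\}$ and $x\in r\Z^d$.
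Its \emph{successors} are the $r$-cells and $r/2$-cells contained in
\[
[t+r^2,t+3r^2]\times(x+[-3r,3r]^d),
\]
and, in case $x=0$, also the set $I_Q$ of even sites in
$(t+r^2,t+2r^2]\times\{0\}$. The number of successors is bounded. Write
$\eta(B):=\med_Bh$.

For $b$ in a successor of $Q$, let $U_Q(b)$ be the total mass of the paths to
$b$ which start at a site of $Q$ where $h\ge\eta(Q)$, and stay within distance
$C_1r$ of $x$. There are at least $r^d/4$ such starting sites. By the lower
bound on $D_n$, if $C_1$ is a large enough constant then
$\E[U_Q(b)|\cF_t]\ge c_0>0$. Define the \emph{loss} $\xi_Q\ge0$ as the maximum,
over the successors $B$, of $(-\med_B\log U_Q)_+$. Since
$Z\ge e^{\eta(Q)}U_Q$,
\begin{equation}\label{eq:loss}
\eta(B)\ge\eta(Q)-\xi_Q\qquad\text{for every successor $B$ of $Q$}.
\end{equation}

Put $A_r:=r^{d+2-2m}$. By Lemma \ref{lem:med}, \eqref{eq:Acell} and
\eqref{eq:Aaxis}, we have $\P(\xi_Q>k|\cF_t)\le Ce^{-cA_rk^2}$ for $k>k_0$.
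Integrating gives $\E[e^{A_r\xi_Q}|\cF_t]\le e^{CA_r}$, so by Jensen's
inequality
\[
\E[e^{\lambda\xi_Q}|\cF_t]\le e^{C\lambda},\qquad0\le\lambda\le A_r .
\]
Given $\cF_t$, the loss $\xi_Q$ depends only on the sites of
$(t,t+3r^2]\times(x+[-C_1r,C_1r]^d)$. The $r$-cells split into a bounded number
$C_2$ of classes, within each of which these boxes are disjoint and any two
times differ by a multiple of $3r^2$. Let $\pi_Q\in[0,\ol\pi]$ be non-random,
finitely many of them non-zero, with $\sum_Q\pi_Q\le k$. Successive conditioning
within each class, and H\"older's inequality across the classes, give
$\E\exp(\lambda\sum_Q\pi_Q\xi_Q)\le e^{C\lambda k}$ for
$\lambda=A_r/(C_2\ol\pi)$. Thus
\begin{equation}\label{eq:flow}
\P\Big(\sum_{r\text{-cells }Q}\pi_Q\xi_Q>(C+1)k\Big)\le\exp(-ckA_r/\ol\pi).
\end{equation}

\smallskip\noindent{\bf Step III: random chains of cells.}
Let $2\le n\le\log T$ be an integer, $\alpha:=(2m-d)/d\in(0,1)$ and
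$J:=\lceil\alpha^{-1}\log_2n\rceil$. Let $r_0$ be the power of $2$ with
$T/(64n)<r_0^2\le T/(16n)$, and set
\[
r_j:=2^{-j}r_0,\qquad n_j:=\lceil2^{-\alpha j}n\rceil,\qquad0\le j\le J .
\]
All $r_j$ are $T^{1/2-o(1)}$. Moreover, $n_J=1$, $n_{j+1}\ge n_j/2$,
$\sum_jn_j\le Cn$, and by the choice of $\alpha$,
\begin{equation}\label{eq:bal}
n_j^d\,r_j^{d-2m}\ge n^d\,r_0^{d-2m}\ge T^{d/2-m}\,n^{m+d/2}.
\end{equation}
Let $\varrho_1\le\varrho_2\le\cdots$ consist of $n_J$ copies of $r_J$, then
$n_{J-1}$ copies of $r_{J-1}$, and so on up to $n_1$ copies of $r_1$, followed
by infinitely many copies of $r_0$. Put $s_i:=2\sum_{k\le i}\varrho_k^2$ and
$R_i:=\sum_{k\le i}\varrho_k$.

Independently of $\omega$, choose $(\tau,v)$ uniformly in
$[T/4,T/2]\times[0,1)^d$. Let $Q_i$ be the $\varrho_i$-cell at time
$\varrho_i^2\lfloor(\tau-s_i)_+/\varrho_i^2\rfloor$ whose cube contains $R_iv$,
and stop the chain at its first cell at time $0$. Since
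$2\sum_{j\ge1}n_jr_j^2\le T/24$, the chain contains at least two $r_0$-cells. It
contains at most $17n$ of them. The times of $Q_{i-1}$ and $Q_i$ differ by an
amount in $[\varrho_i^2,3\varrho_i^2]$, and $|R_iv-R_{i-1}v|\le\varrho_i$, so
$Q_{i-1}$ is a successor of $Q_i$. The cell $Q_1$ has its corner at $x=0$, and
$\eta=0$ on cells at time $0$. Therefore, by \eqref{eq:loss},
\begin{equation}\label{eq:chain}
\eta(I_{Q_1})\ge-\sum_i\xi_{Q_i}.
\end{equation}

Let $\pi_Q$ be the probability that the chain uses $Q$. If $\varrho_i=r_j$, then
$R_i\ge n_jr_j/4$. The event $\{Q_i=Q\}$ thus confines $v$ to a cube of side
$4/n_j$, and $\tau$ to an interval of length $2r_j^2$. Summing over $i$, we see
that the $r_j$-cells satisfy
\[
\pi_Q\le Cn_j^{1-d}r_j^2/T,\qquad\sum_{r_j\text{-cells }Q}\pi_Q\le17n_j .
\]
Apply \eqref{eq:flow} for each $j$. In view of \eqref{eq:bal}, outside an event
of probability
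\[
\sum_{j=0}^J\exp(-cTn_j^dr_j^{d-2m})\le(J+1)\exp(-cT^{1+d/2-m}n^{m+d/2}),
\]
we have $\sum_Q\pi_Q\xi_Q\le C_3n$, where the sum is over cells of all sizes and
$C_3\ge1$. By \eqref{eq:chain} and Markov's inequality in $(\tau,v)$, it then
follows that $\eta(I_{Q_1})\ge-2C_3n$ with $(\tau,v)$-probability at least
$1/2$.

The possible values of $I_{Q_1}$ are disjoint subsets of $[1,T]\times\{0\}$.
Each has $\varrho_1^2/2$ sites and probability at most $4\varrho_1^2/T$. So at
least $T/(8\varrho_1^2)$ of them have median at least $-2C_3n$, whence
$\cN(2C_3n)\ge T/32$. Taking $n=\lfloor H/(2C_3)\rfloor$ completes the proof of
\eqref{eq:deep}, and with it that of \eqref{eq:ub}.

\smallskip\noindent{\bf Step IV: lower bounds.}
Since $\P(h_t(0)<z)\ge\frac12\P(\zeta<e^z/2)$, Harris' inequality always gives
\begin{equation}\label{eq:triv}
-\log P_-(T)\le CT .
\end{equation}
To improve on this, let $E_T$ be the event that $h_t(0)<z$ for all even
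$t\in[T/2,T]$. By Harris' inequality over dyadic intervals, any upper bound on
$-\log\P(E_T)$ that is regularly varying of positive order also holds, up to a
constant factor, for $-\log P_-(T)$. Let $R:=3\sqrt{T\log T}$. The walk leaves
$[-R,R]^d$ before time $T$ with probability at most $T^{-2}$.

(i) Suppose $\beta<\beta_2$ and $d\in\{3,4\}$. Let $\wt\P$ be the law of
$\omega-v$, for a non-random $v\ge0$ of finite support. By the Cauchy--Schwarz
inequality,
\[
\P(E_T)\ge\wt\P(E_T)^2e^{-\|v\|_2^2}.
\]
Further, $\wt\E Z_t(0)$ is the mean of $\exp(-\beta\sum_{s<t}v(t-s,X_s))$ for a
simple random walk $X$ from $0$.

For $d=3$ take $v=4\log T/(\beta T)$ on $[1,T]\times[-R,R]^3$. Then
$\wt\E Z_t(0)\le2T^{-2}$ for $t\in[T/2,T]$, so $\wt\P(E_T)\ge1/2$, while
$\|v\|_2^2\le C\sqrt T(\log T)^{7/2}$.

For $d=4$ take $v(t,x)=C_4\frac{\log\log T}{\log T}(1+|x|)^{-2}$ on
$[1,T]\times[-T,T]^4$, so that $\|v\|_2^2\le Ca_2(T)$. Between its exits from
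the cubes of radii $2^k$ and $2^{k+1}$, the walk adds at least $c$ to
$\sum_s(1+|X_s|)^{-2}$ with conditional probability at least $1/2$. It exits the
cube of radius $T^{1/4}$ before time $T/2$ with probability $1-O(T^{-1/2})$.
Hence $\sum_{s<T/2}(1+|X_s|)^{-2}\ge c\log T$ with probability $1-O(T^{-c})$.
For large $C_4$ this gives $\wt\E Z_t(0)\le1/\log T$ for $t\in[T/2,T]$, and by
Markov's and Harris' inequalities $\wt\P(E_T)\ge e^{-CT/\log T}$.

In both dimensions we conclude that
\begin{equation}\label{eq:lb2}
-\log P_-(T)\le Ca_2(T).
\end{equation}

(ii) Let $p$ be as in Lemma \ref{lem:block}, and $m:=p/(p-1)<1+d/2$. We claim
that
\begin{equation}\label{eq:lbp}
-\log P_-(T)\le CT^{1+d/2-m}(\log T)^{m+d/2}.
\end{equation}
This time we lower the interface by suppressing bursts. For large $M$ take
$\ell,f$ from Lemma \ref{lem:block}, let $F$ be the event in that lemma, and let
$\delta:=c\ell^{d+1}M^{-p}\le\P(F)$. The function
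\[
\varphi:=\frac{1-\delta1_F/\P(F)}{1-\delta}\le e^{2\delta}
\]
is a decreasing probability density for the noise in the block
$[1,\ell]\times[-4\ell,4\ell)^d$. By optional stopping,
$\E[S^f_\ell1_F]\ge M\P(F)$. Since $S^f_0\le M/2$,
\begin{equation}\label{eq:deficit}
\E[\varphi S^f_\ell]\le\frac{S^f_0-\delta M}{1-\delta}\le S^f_0-\frac{\delta M}2 .
\end{equation}
For each $i\ge0$, tile the slab $(i\ell,(i+1)\ell]\times\Z^d$ by the translates
of the block by $\{i\ell\}\times(y_i+8\ell\Z^d)$, where the $y_i$ are i.i.d.\ and
uniform among the even points of $[0,8\ell)^d$. Given the $y_i$, let the tiles
be independent, each with density $\varphi$. Denote the resulting law of the
noise by $\wt\P$.

By Harris' inequality, $\wt\E w(\gamma)\le1$ for every path. Averaging
\eqref{eq:deficit} over the $(8\ell)^d/2$ values of $y_i$, we find that the paths
crossing a slab from a given even site have mean total mass at most
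$1-\delta M/(8\ell)^d=1-c\ell M^{1-p}$. Under $\wt\P$ the slabs are independent
and invariant under even spatial shifts. Thus, for even $t\ge\ell$,
\[
\wt\E Z_t(0)=\wt\E W_t\le\exp(-ctM^{1-p}).
\]
Choose $M=(c'T/\log T)^{m-1}$, with $c'$ so small that this bound is at most
$T^{-2}$ for $t\ge T/2$. Note that $\ell\le T^{1/4}$.

Now restore the original law in all tiles that miss $[1,T]\times[-R,R]^d$. This
raises $\wt\E Z_t(0)$ by at most $T^{-2}$ for $t\le T$, so that
$\wt\P(E_T)\ge1/2$. At most $CTR^d/\ell^{d+1}$ tiles remain modified. Hence
$d\wt\P/d\P\le\exp(CTR^dM^{-p})$, and \eqref{eq:lbp} follows because
$M^{-p}=(\log T/(c'T))^m$.

\smallskip\noindent{\bf Conclusion.}
Under the hypothesis of (a), either $p^*>2$ or $p^*\in(1+2/d,2)$. So
$q=p^*\wedge2$ is admissible, and \eqref{eq:ub} holds with $m=m^*$. The matching
bound is \eqref{eq:triv} if $d>2m^*$. Otherwise it is \eqref{eq:lb2} if
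$\beta<\beta_2$, and \eqref{eq:lbp} with $p=p^*$ if $\beta>\beta_2$.

For (b) we may assume that $p^*\le2$. Combining \eqref{eq:triv} with
\eqref{eq:lbp} for $p\downarrow p^*$ gives $-\log P_-(T)\le T^{\kappa+o(1)}$.
The converse follows from \eqref{eq:ub} with $q\uparrow p^*$, unless
$p^*=1+2/d$. In that case $\kappa=0$, and it suffices to note that
$P_-(T)\le P_-(2)<1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:med}]
By Corollary \ref{cor:low} there is $u_0\in(0,1)$ such that
$\P(U(b)\ge u_0)\ge0.99$ for all $b$. Let
\[
X:=\frac1{|B|}\sum_{b\in B}U(b)=\sum_\gamma\nu(\gamma)w(\gamma),\qquad
N:=\frac1{|B|}\sum_{b\in B}U(b)\wedge u_0 .
\]
Here $\gamma$ runs over the given families, and $\nu(\gamma)=|B|^{-1}(2d)^{-t}$
for a path of length $t$. We have $\E N\ge0.99u_0$, and first show that
\begin{equation}\label{eq:janson}
\P(N\le0.9u_0)\le e^{-cA}.
\end{equation}
We adapt the proof of Janson's inequality \cite{Jan,RW} to the truncated sum
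$N$, replacing its second moment term by a first contact decomposition.

Let $\psi(\lambda):=\E e^{-\lambda N}$ for $\lambda\ge0$. As $X-N$ is increasing
in $\omega$, Harris' inequality gives
\[
-\psi'(\lambda)\ge\sum_\gamma\nu(\gamma)\,\E^\gamma e^{-\lambda N}
-\psi(\lambda)\,\E[X-N],
\]
where $d\P^\gamma:=w(\gamma)d\P$. This is a product measure, and it agrees with
$\P$ off $\gamma$. Let $Y_\gamma$ be the contribution to $X$ of the paths that
meet $\gamma$ at a positive time, and let $N_\gamma$ be the value of $N$ when
these paths are deleted. Then $N_\gamma\le N\le N_\gamma+Y_\gamma$, and
$N_\gamma$ does not depend on the noise along $\gamma$. Harris' inequality under
$\P^\gamma$ therefore yields
\[
\E^\gamma e^{-\lambda N}\ge\E e^{-\lambda N_\gamma}\,\E^\gamma e^{-\lambda Y_\gamma}
\ge\psi(\lambda)\,\E^\gamma e^{-\lambda Y_\gamma}.
\]
Since $\sum_\gamma\nu(\gamma)=\E X$, we arrive at
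\begin{equation}\label{eq:ode}
-(\log\psi)'(\lambda)\ge\E N-\sum_\gamma\nu(\gamma)\,\E^\gamma[1\wedge\lambda Y_\gamma].
\end{equation}

Follow each path in $Y_\gamma$ backwards from $B$, and split it at its first
contact with $\gamma$, at time $s$ say. This shows that
$Y_\gamma\le\sum_sV_sZ_s(\gamma_s)$, where $|B|V_s$ is the mass of the paths
from $(s,\gamma_s)$ to $B$ which avoid $\gamma$ after time $s$. Under
$\P^\gamma$, the variable $V_s$ is independent of $Z_s(\gamma_s)$ and has mean
at most $\rho_B(s,\gamma_s)$. The function $1\wedge x$ is subadditive and
concave, so the sum in \eqref{eq:ode} is at most
\begin{align*}
&\sum_{s\ge1}\sum_y\E\Big[\big(1\wedge\lambda\rho_B(s,y)Z_s(y)\big)
\sum_{\gamma:\gamma_s=y}\nu(\gamma)w(\gamma)\Big]\\
&\qquad\le\sum_{s\ge1}\sum_y\rho_B(s,y)\,
\E\big[Z_s(y)\big(1\wedge\lambda\rho_B(s,y)Z_s(y)\big)\big]
\le C\lambda^{q-1}\cE_q(B).
\end{align*}
Here we conditioned on $\cF_s$, and then used \eqref{eq:adm}. Integrating
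\eqref{eq:ode} gives $\log\psi(\lambda)\le-\lambda\E N+C\lambda^q\cE_q(B)$.
Markov's inequality, with $\lambda$ a small multiple of
$A=\cE_q(B)^{-1/(q-1)}$, proves \eqref{eq:janson}.

To pass to large $k$, let $\cA:=\{\med_B\log U<-k\}$, and let $\cB$ be the event
that $U>8$ on at most a quarter of $B$. As $\E U(b)\le1$, we have
$\P(\cB)\ge1/2$. Set $k_0:=\log(16/u_0)$ and $\lambda:=k_0/k<1$. At any point of
$\lambda\cA+(1-\lambda)\cB$, the convexity of $\log U(b)$ shows that
$U\le8e^{-k_0}=u_0/2$ on more than a quarter of $B$, so that $N\le7u_0/8$. By
Theorem \ref{thm:EB} and \eqref{eq:janson}, for $A\ge A_0$,
\[
\frac{k_0}k\,\Phi^{-1}(\P(\cA))\le\Phi^{-1}(e^{-cA})\le-c'\sqrt A .
\]
The lemma follows, since $\Phi(-x)\le e^{-x^2/2}$ for $x\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:block}]
For $p>p^*$ this follows from Lemma \ref{lem:burst}, with $\ell$ of order
$\log M$. Suppose then that $p=p^*\in(1+2/d,2)$, and let $\ell$ be the largest
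even integer not exceeding $M^{1/(2d)}$. Take $p_0\in(1+2/d,p)$. By the
von Bahr--Esseen inequality for martingales, applied site by site, and by Lemma
\ref{lem:p2p}(a), for small $\eps>0$,
\[
\E|W_\infty-W_n|^{p_0}\le C\sum_{k>n}\sum_x\E[W_k(x)^{p_0}]
\le Cn^{1-d(p_0-1)/2+\eps}.
\]
Since $d(p-1)/2>1$, we can fix $p_0$ so close to $p$ that
$\P(|W_\infty-W_n|>M)=o(M^{-p})$, uniformly in $n\ge\ell/4$. Theorem
\ref{thm:JL} then gives $\P(Z_n(x)\ge M)\ge cM^{-p}$ for $n\ge\ell/2$.

Let $N$ be the number of sites $(n,x)$ with $n\le\ell$ and $U^f_n(x)\ge M$. At
even sites with $n\le\ell$ and $|x|\le\ell$ we have $U^f_n(x)=Z_n(x)$. Therefore
\[
\E N\ge c\,\ell^{d+1}M^{-p}.
\]
Let $\tau$ be the first $n$ with $S^f_n\ge M$. It suffices to show that
$\E N\le C\P(\tau\le\ell)$. No site is counted before time $\tau$. By Markov's
inequality, convexity and Lemma \ref{lem:p2p}(a), on $\{\tau\le\ell\}$,
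\[
\E[N|\cF_\tau]\le(S^f_\tau/M)^{p_0}\sum_{k\ge0}\sum_x\E[W_k(x)^{p_0}]
\le C(S^f_\tau/M)^{p_0}.
\]
It remains to control the overshoot, as is done for $W_n$ in \cite{JL2}. Given
$\cF_{n-1}$, on $\{\tau\ge n\}$, the variable $\log S^f_n$ is a
$\beta$-Lipschitz function of $\omega_{n,\cdot}$, and
$\P(S^f_n>2M|\cF_{n-1})=\Phi(-x)$ for some $x\ge0$. By the Gaussian
isoperimetric inequality, for $u\ge0$,
\[
\P(S^f_n>2Me^u|\cF_{n-1})\le\Phi(-x-u/\beta)
\le e^{-u^2/(2\beta^2)}\,\P(\tau=n|\cF_{n-1}).
\]
Integrating over $u$ and summing over $n\le\ell$, we obtain
$\E[(S^f_\tau/M)^{p_0}1_{\{\tau\le\ell\}}]\le C\P(\tau\le\ell)$, as required.
\end{proof}

\end{document}
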